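\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp rates and logarithmic gaps for the\\ Fourier sampling numbers of Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a function in the unit ball of the Besov space $B^s_\infty(L_q(\mathbb{T}^d))$ can be recovered in $L_p$ from $n$ of its Fourier coefficients, in the non-linear regime $q<2$, $q<p$. For $p>2$ and $s/d>1-1/p$ we show that the optimal error has exact order $n^{-s/d+1/2-1/p}$, which removes all logarithms from a bound of Siegel. We also find the exact order for small smoothness, which was left open. For $p\le 2$ and large smoothness we prove the upper bound $n^{-s/d}(\log n)^{1/q-1/p}$ and show that a positive power of $\log n$ is necessary for every $q<p$. Apart from one critical value of $s$, this decides when Fourier measurements are as good as general linear ones. The main new tool is that the $L_1$ and $L_2$ norms are equivalent up to $C\sqrt{\log N}$ on the span of a random half of the first $N$ trigonometric functions. This is optimal for random sets and improves the previous bound $C\sqrt{\log N\log\log N}$.\\[1ex]
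\textbf{Keywords}: Fourier sampling numbers, Gelfand widths, random sets of frequencies, Freiman dimension
\end{abstract}

\section{Introduction}
How much accuracy is lost when the linear measurements of an unknown function have to be Fourier coefficients? We consider this question for functions on the torus $\mathbb{T}^d=(\R/2\pi\Z)^d$, which carries its probability measure. The model class is the unit ball $K^s_q$ of the Besov space $B^s_\infty(L_q)$, with norm
\[
\|f\|_{B^s_\infty(L_q)}=\|f\|_q+\sup_{t>0}t^{-s}\omega_k(f,t)_q ,
\]
where $\omega_k$ is a modulus of smoothness of order $k>s$. The error is measured in $L_p$. Up to a factor of two, the smallest worst-case error attainable with $n$ Fourier coefficients is the Fourier sampling number
\[
s_n^F(K^s_q)_{L_p}=\inf_{S\subset\Z^d,\ |S|\le n}\ \sup\{\|f\|_p:\ f\in K^s_q,\ \hat f=0\text{ on }S\},
\]
introduced by Siegel \cite{Siegel}. It is at least the Gelfand width $d^n(K^s_q)_{L_p}$, in whose definition arbitrary linear functionals are allowed.

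If $q\ge2$ or $p\le q$, the lowest frequencies are optimal and the two quantities have the same order \cite{Siegel}. We therefore assume throughout that
\begin{equation}\label{regime}
1\le q<2,\qquad q<p\le\infty,\qquad s/d>1/q-1/p ,
\end{equation}
the last condition being that of compact embedding. We write $q'$ for the conjugate exponent and put
\[
\theta=\min\Big\{1,\frac{1/q-1/p}{1/q-1/2}\Big\},\qquad \sigma=\frac\theta2+\Big(\frac12-\frac1p\Big)_+ .
\]
Then $\sigma\le 1-1/p$, with equality if $q=1$ or $p\ge2$. The Gelfand widths have order $n^{-s/d+(1/2-1/p)_+}$ for $s/d>\sigma$, and order $n^{-(q'/2)(s/d-1/q+1/p)}$ for $s/d<\sigma$ (see \cite[Chapter 14]{LGM} and \cite{Vybiral}).

For $s/d>1-1/p$, the main theorem of \cite{Siegel} states that
\begin{equation}\label{old}
s_n^F(K^s_q)_{L_p}\lesssim n^{-s/d+(1/2-1/p)_+}\big(\log n\,(\log\log n)^5\big)^{\min\{1-1/p,\,1/2\}} .
\end{equation}
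The logarithms come from a selection theorem for bounded orthonormal systems \cite{GMPT}, which continues work of Bourgain and Talagrand \cite{Talagrand}. Burstein, Iosevich and Krause \cite{BIK2} recently sharpened that theorem. Inserted into Siegel's argument, their result replaces $(\log\log n)^5$ by $\log\log n$ in \eqref{old}, and this is the best earlier bound that we know of. Whether the logarithms are needed, and what happens for $s/d\le1-1/p$, are posed as open problems in \cite{Siegel}. Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{regime} and let $n\ge2$.
\begin{enumerate}
\item[(i)] If $s/d>\sigma$ and $p>2$, then $s_n^F(K^s_q)_{L_p}\asymp n^{-s/d+1/2-1/p}$.
\item[(ii)] If $s/d>\sigma$ and $p\le2$, then $s_n^F(K^s_q)_{L_p}\lesssim n^{-s/d}(\log n)^{1/q-1/p}$.
\item[(iii)] If $s/d<\sigma$, then $s_n^F(K^s_q)_{L_p}\asymp n^{-(q'/2)(s/d-1/q+1/p)}$.
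\end{enumerate}
The constants depend only on $s,q,p$ and $d$.
\end{theorem}

This improves \eqref{old}, and its refinement through \cite{BIK2}, by an unbounded factor for every choice of parameters in \eqref{regime} to which they apply. In (i) and (ii) the frequencies are chosen essentially by the hierarchical random scheme of \cite{Siegel}. In (iii) they are again random, but most of them are much higher, of size about $n^{q'/(2d)}$.

In case (ii) a logarithmic loss is unavoidable. Let $\mu_p=\|1+e^{ix}\|_{L_p(\mathbb{T})}$, which is strictly increasing in $p$.

\begin{theorem}\label{lower}
Assume \eqref{regime} and let $p\le2$. Then for $n\ge2$,
\[
s_n^F(K^s_q)_{L_p}\gtrsim n^{-s/d}(\log n)^{\gamma},\qquad \gamma=\log_2(\mu_p/\mu_q)>0 .
\]
\end{theorem}

Such a gap was known only for $q=1$ and $p>1.535\ldots$, with the exponent $\log_2(2^{1-1/p}/\mu_1)$ \cite{Siegel}. Our exponent is larger for $p<2$ and the same for $p=2$. Together, the two theorems show that for $s/d\ne\sigma$ the Fourier sampling numbers have the order of the Gelfand widths if and only if $p>2$ or $s/d<\sigma$. We do not determine the exact power of $\log n$ in case (ii), and we do not treat $s/d=\sigma$.

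The hardest part of Theorem \ref{main} is the removal of $\log\log n$ in (ii). To state the result behind it, we need some notation. Let $\TT(A)$ be the space of trigonometric polynomials with frequencies in $A$, and let $P_A$ be the orthogonal projection onto it. A \emph{cube} is a set $Q=\{\xi\in\Z^d:|\xi|_\infty\le\nu\}$ with an integer $\nu\ge1$, and we always write $N=|Q|$. A \emph{$\delta$-random} subset contains each element independently with probability $\delta$.

\begin{theorem}\label{selection}
Let $0<\delta<1$, let $S$ be a $\delta$-random subset of a cube $Q$, and put $L=\log N+\log^3(1/\delta)$. With probability at least $0.95$,
\[
\delta\|f\|_2^2\le C_d\big(\|P_Sf\|_2^2+L\|f\|_1^2\big)\qquad\text{for all }f\in\TT(Q).
\]
\end{theorem}

For fixed $\delta$ this gives $\|f\|_2\lesssim\sqrt{\log N}\,\|f\|_1$ on $\TT(Q\setminus S)$, where \cite{BIK2} gives the factor $\sqrt{\log N\log\log N}$. The bound is optimal for random sets: with high probability $Q\setminus S$ contains a translated cube with about $\log N$ points, and one can test with a modulated Fej\'er kernel. The theorem is false for general bounded orthonormal systems. Indeed, a random half of the Walsh group contains a coset of a subgroup of size about $\log N\log\log N$ \cite{Green}. Our proof uses that $\Z^d$ is torsion-free.

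Section \ref{sec-upper} contains the upper bounds and the proof of Theorem \ref{selection}. Section \ref{sec-lower} contains the lower bounds, and Section \ref{sec-end} discusses what remains open.

\section{Upper bounds}\label{sec-upper}
We use two classical inequalities for $f\in\TT(Q)$ (see \cite{DL}). They are Nikolskii's inequality $\|f\|_p\lesssim N^{1/q-1/p}\|f\|_q$ for $q\le p$, and Bernstein's inequality $\|f\|_{B^s_\infty(L_q)}\lesssim N^{s/d}\|f\|_q$. The upper bounds follow from an estimate for a single cube.

\begin{proposition}\label{block}
Let $1\le q<2$, $q<p\le\infty$ and $c_0>0$. Let $Q$ be a cube and $0<\delta<1$. In each of the cases
\begin{enumerate}
\item[(a)] $p\le2$ and $\Gamma=(\log N+\log^3(1/\delta))^{1/q-1/p}$,
\item[(b)] $p>2$ and $\Gamma=\log^2(e/\delta)$,
\item[(c)] $q>1$, $\delta\le N^{-c_0}$ and $\Gamma=1$,
\end{enumerate}
there is a set $S$ with $|S|\lesssim\delta N$ such that
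\[
\|f\|_p\lesssim N^{(1/2-1/p)_+}\,\delta^{-\theta/2}\,\Gamma\,\|f\|_q\qquad\text{for all }f\in\TT(Q\setminus S).
\]
The constants depend only on $q,p,d$ and $c_0$.
\end{proposition}

We first deduce the upper bounds in Theorem \ref{main}. The rest of the section is devoted to Theorem \ref{selection} and Proposition \ref{block}.

\subsection{The multiscale decomposition}
As in \cite[Section 2]{Siegel}, differences of de la Vall\'ee Poussin sums decompose $f\in K^s_q$ as $f=\sum_{k\ge0}f_k$. Here $f_k\in\TT(Q_k)$ for a cube of cardinality $N_k\asymp2^{kd}$, we have $\|f_k\|_q\lesssim N_k^{-s/d}$, and $\hat f_k$ vanishes wherever $\hat f$ does.

Suppose that $Q_k$ is given a budget $n_k>0$, not necessarily an integer. If $n_k\ge N_k$, we sample all of $Q_k$. Otherwise we sample the set given by Proposition \ref{block} with $\delta=n_k/N_k$. If $\hat f$ vanishes at the sampled frequencies, then $f_k=0$ in the first case, and in the second
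\begin{equation}\label{fk}
\|f_k\|_p\lesssim N_k^{\sigma-s/d}\,n_k^{-\theta/2}\,\Gamma_k .
\end{equation}
Below we always have $\sum_kn_k\lesssim n$. So $O(n)$ frequencies are used, which suffices after rescaling $n$.

Let $s/d>\sigma$ and put $\alpha=s/d-\sigma$. Take $n_k=N_k$ if $N_k\le n$, and $n_k=n(n/N_k)^\alpha$ otherwise. Since $\theta\le1$, \eqref{fk} gives
\[
\|f\|_p\lesssim n^{-s/d+(1/2-1/p)_+}\sum_{N_k>n}(N_k/n)^{-\alpha/2}\,\Gamma_k .
\]
For $p>2$ we have $\Gamma_k\lesssim\log^2(eN_k/n)$, and for $p\le2$ we have $\Gamma_k\lesssim(\log n)^{1/q-1/p}\log^2(eN_k/n)$. This proves the upper bounds in (i) and (ii).

Now let $s/d<\sigma$, which forces $q>1$. Put $M=n^{q'/2}$ and $\alpha=\min\{\sigma-s/d,\,2/q'\}$. Take $n_k=n(N_k/M)^\alpha\ge1$ if $N_k\le M$, and choose no samples for the larger cubes. If $\sqrt{nM}\le N_k\le M$, case (c) applies with $c_0=(q'-2)/(q'+2)$. If $N_k<\sqrt{nM}$, cases (a) and (b) give $\Gamma_k\lesssim\log^2N_k\lesssim\log^2(eM/N_k)$. Using Nikolskii's inequality for $N_k>M$, we get
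\[
\|f\|_p\lesssim M^{\sigma-s/d}n^{-\theta/2}\sum_{N_k\le M}\Big(\frac{N_k}M\Big)^{\alpha/2}\log^2\frac{eM}{N_k}+\sum_{N_k>M}N_k^{-s/d+1/q-1/p}.
\]
Since $\sigma-\theta/q'=1/q-1/p$, both terms are $O(M^{-s/d+1/q-1/p})$. This is the upper bound in (iii).

\subsection{Encoding the large spectrum}
Fix a cube $Q$ and let $S$ be a $\delta$-random subset of it. We organize union bounds as follows. A \emph{code} is a non-random function $\ell$ from the subsets of $Q$ to $[0,\infty]$ with $\sum_We^{-\ell(W)}\le1$. Suppose that subsets are specified by descriptions whose lengths satisfy $\sum e^{-\text{length}}\le1$. Then the least length of a description of $W$ is a code. An integer $k\ge0$ can be described with length $k+1$, and an element of an already specified finite set $A$ with length $\log|A|$. Lengths add under concatenation.

For fixed $W$ we have $\E e^{-|W\cap S|}\le e^{-\delta|W|/2}$ and $\E\delta^{-|W\cap S|/2}\le e^{\sqrt\delta|W|}$. Let $\ell$ be a code. By Markov's inequality and a union bound, each of the following statements holds with probability at least $1-e^{-3}>0.95$:
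\begin{align}
\tfrac12\delta|W|&\le|W\cap S|+\ell(W)+3&&\text{for all }W\subset Q,\label{hit}\\
\tfrac12\log(1/\delta)\,|W\cap S|&\le\sqrt\delta\,|W|+\ell(W)+3&&\text{for all }W\subset Q.\label{miss}
\end{align}

For a real function $f\in L_2$ and $j\in\Z$, put
\[
t_j=2^{-j},\qquad\Delta_j=\{\xi\in Q:|\hat f(\xi)|>t_j\}.
\]
\emph{From now on $j$ runs only over the indices with $\Delta_j\ne\emptyset$.} These satisfy $t_j<\|f\|_1$, so summing geometric series gives
\begin{equation}\label{layers}
\sum_jt_j^2\lesssim\|f\|_1^2,\qquad\sum_jt_j^2|A\cap\Delta_j|\asymp\|P_Af\|_2^2\quad(A\subset Q).
\end{equation}

An \emph{atom} with frequency $\xi\in Q$ is a function $\Re(\zeta e^{i\xi\cdot x})$ with $\zeta\in\{\pm1,\pm i\}$. Atoms are indexed by the pairs $(\xi,\zeta)$. For $r\ge2$ and a real function $H$, let
\[
J(H)=\|H\|_r^{2-r}|H|^{r-2}H,\qquad W(H)=\{\xi\in Q:|\widehat{J(H)}(\xi)|>6r\},
\]
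with $J(0)=0$. The next lemma is the greedy approximation of Burstein, Iosevich and Krause \cite[Section 2.2]{BIK1}. The only change is that the updates are confined to prescribed sets.

\begin{lemma}\label{greedy}
Let $r\ge2$, let $f\in L_2$ be real, and let $\Omega_j\subset Q$ increase with $j$. There are functions $H_j$, each a sum of $m_j$ atoms with frequencies in $\Omega_j$ (repetitions allowed), such that
\[
\sum_jt_j^2m_j\le128r\|f\|_{r'}^2,\qquad\Omega_j\cap\Delta_j\subset\Omega_j\cap W(H_j)\subset\Delta_{j+1}.
\]
\end{lemma}
\begin{proof}
The functional $\Psi(v)=\langle f,v\rangle-\frac12\|v\|_r^2$ is at most $\frac12\|f\|_{r'}^2$. The smoothness inequality for $L_r$ \cite[Lemma 2.2]{BIK1} states that
\[
\Psi(v+h)\ge\Psi(v)+\langle f-J(v),h\rangle-\tfrac{r-1}2\|h\|_r^2 .
\]
Start with $v=0$ and treat the indices $j$ in increasing order. At stage $j$, suppose that some $\xi\in\Omega_j$ has $|\hat f(\xi)-\widehat{J(v)}(\xi)|>t_j/4$. Then an atom $\phi$ with frequency $\xi$ satisfies $\langle f-J(v),\phi\rangle\ge t_j/8$, and we add $t_j\phi/(8r)$ to $v$. This raises $\Psi$ by at least $t_j^2/(128r)$. We repeat until no such $\xi$ is left.

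The numbers $k_j$ of updates satisfy $\sum t_j^2k_j\le64r\|f\|_{r'}^2$. After stage $j$ we have $v=t_jH_j/(8r)$, where $H_j$ is a sum of $m_j=\sum_{i\le j}2^{j-i}k_i$ atoms. Hence $\sum t_j^2m_j=2\sum t_j^2k_j$. The inclusions hold because $W(H_j)$ is the subset of $Q$ where $|\widehat{J(v)}|>3t_j/4$.
\end{proof}

With $\Omega_j=Q$, each atom costs about $\log N$ to describe. If the sets $\Omega_j$ are small, atoms are much cheaper, and the main cost is that of describing the $\Omega_j$.

\begin{lemma}\label{transfer}
Let $\ell$ be a code and let $r,T\ge2$. With probability at least $0.95$, all real $f\in L_2$ and all sequences of sets $\Omega_j\subset Q$ satisfy
\[
\delta\sum_jt_j^2|\Omega_j\cap\Delta_j|\lesssim\|P_Sf\|_2^2+r\log T\,\|f\|_{r'}^2+\sum_jt_j^2\Big(\ell(\Omega_j)+\frac{|\Omega_j|}T\Big),
\]
with an absolute constant.
\end{lemma}
\begin{proof}
Consider a list $D_1,\dots,D_k$ of $k\ge1$ subsets of $Q$, with union $D$, together with a multiset of $m$ atoms with frequencies in $D$ and sum $H$. We let these data describe $D\cap W(H)$, with length
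\[
k+\sum_i\ell(D_i)+m\log T+8|D|/T .
\]
The sum of $T^{-m}$ over all such multisets is $(1-1/T)^{-4|D|}\le e^{8|D|/T}$. Hence these lengths define a code, and we assume \eqref{hit} for it. Applying Lemma \ref{greedy} to the sets $\bigcup_{i\le j}\Omega_i$ gives
\[
\tfrac12\delta|\Omega_j\cap\Delta_j|\le|S\cap\Delta_{j+1}|+3+m_j\log T+\sum_{i\le j}\big(1+\ell(\Omega_i)+8|\Omega_i|/T\big).
\]
Multiply by $t_j^2$ and sum, using \eqref{layers} and $\sum_{j\ge i}t_j^2=\frac43t_i^2$.
\end{proof}

\subsection{Comparing the $L_1$ and $L_2$ norms}
The key to Theorem \ref{selection} is a deterministic statement. It says that a fixed fraction of the spectral mass of a concentrated function lies in small sets with short descriptions. Put $\eps=1/200$.

\begin{lemma}\label{containers}
For each $\lambda\ge200$ there is a code $\ell$, depending only on $Q$ and $\lambda$, with the following property. If $f\in\TT(Q)$ is real, $\|f\|_2=1$ and $\|f\|_1\le\eps/\lambda$, then there are sets $\Omega_j\subset Q$ with
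\[
\sum_jt_j^2|\Omega_j\cap\Delta_j|\ge\frac1{16},\qquad
\sum_jt_j^2\ell(\Omega_j)\lesssim\frac{\log N+\log^3\lambda}{\lambda^2},\qquad
\sum_jt_j^2|\Omega_j|\le e^{C\log^2\lambda}\log N .
\]
\end{lemma}

In this subsection $r$ is the least even integer with $r\ge2\log\lambda$. By H\"older's inequality, a function as in Lemma \ref{containers} satisfies
\begin{equation}\label{holder}
\|f\|_{r'}\le\|f\|_1^{1-2/r}\le e/\lambda .
\end{equation}
We show how the lemma implies the theorem before proving it.

\begin{proof}[Proof of Theorem \ref{selection}]
We begin with real functions. Let $\lambda^2=C_0L/\delta$ with a large constant $C_0$. Apply Lemma \ref{transfer} to the code of Lemma \ref{containers}, with $T=\lambda^2e^{C\log^2\lambda}$. On the resulting event, every real $f\in\TT(Q)$ with $\|f\|_2=1$ and $\|f\|_1\le\eps/\lambda$ satisfies
\[
\delta\le C_1\|P_Sf\|_2^2+C_1\frac{\log N+\log^3\lambda}{\lambda^2}.
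\]
Since $\log^3\lambda\lesssim\log^3C_0+L$, the last term is at most $\delta/2$ if $C_0$ is large enough. So a real $f$ with $\|f\|_2=1$ has either $\|P_Sf\|_2^2\ge\delta/(2C_1)$ or $L\|f\|_1^2>\eps^2\delta/C_0$, as required.

For complex $f$, put $v=(\nu+1,0,\dots,0)$ and $F=\Re(e^{iv\cdot x}f)$. The sets $\pm(Q+v)$ are disjoint and lie in a cube $Q'$ with $|Q'|\le3^dN$. Let $S'$ be a $\delta'$-random subset of $Q'$, where $\delta'=1-\sqrt{1-\delta}\ge\delta/2$. Then $S=\{\xi\in Q:\xi+v\in S'\cup(-S')\}$ is $\delta$-random. We have $\|F\|_2^2=\|f\|_2^2/2$, $\|F\|_1\le\|f\|_1$ and $\|P_{S'}F\|_2\le\|P_Sf\|_2$, so the real case for $Q'$ and $S'$ finishes the proof.
\end{proof}

The proof of Lemma \ref{containers} treats large and small coefficients separately. For the large ones we count sets by their Freiman dimension, an idea from the study of random Cayley graphs \cite{Green,CDM}. We bound this dimension by a weighted energy analogue of Freiman's lemma, in the spirit of the rank bounds of \cite{DSW}; see \cite{MSZ} for related work on energy and dimension. For the small coefficients we use a Poisson version of Maurey's empirical method.

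\begin{proof}[Proof of Lemma \ref{containers}]
Write $a=|\hat f|$ and $A_j=\sum_{\xi\in\Delta_j}a(\xi)$. Since $\sum a^2=1$,
\begin{equation}\label{Aj}
t_jA_j\le1,\qquad\sum_jt_jA_j\le2 .
\end{equation}
We say that $\xi$ has \emph{level} $j$ if $t_j<a(\xi)\le2t_j$. All levels are positive, since $a\le\|f\|_1<1$. Let $j_1$ be the least integer with $t_{j_1}\le\lambda^{-4}$.

We will discard two sets $G_1,G_2$ of frequencies, with $\|P_{G_1}f\|_2^2+\|P_{G_2}f\|_2^2\le1/2$. The set $R_j$ of remaining frequencies of level $j$ will satisfy $|\Omega_j\cap R_j|\ge|R_j|/2$. This gives the first assertion, because
\[
\tfrac12\le4\sum_jt_j^2|R_j|\le8\sum_jt_j^2|\Omega_j\cap\Delta_j| .
\]
The code is defined by the two kinds of descriptions in Steps 3 and 5. An additional length $\log2$ records which kind is used.

\medskip\noindent\emph{Step 1: pruning the levels $j\le j_1$.}
A \emph{quadruple} in a set $B$ is a solution of $\xi_1+\xi_2=\xi_3+\xi_4$ in $B^4$, and its \emph{weight} is $\prod_ia(\xi_i)$. For $\xi\in B$ put
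\[
D_B(\xi)=\sum_{\substack{\xi_1,\xi_2,\xi_3\in B\\ \xi_1+\xi_2-\xi_3=\xi}}a(\xi_1)a(\xi_2)a(\xi_3).
\]
For each $j\le j_1$ separately, start from $B=\Delta_j$ and delete elements with $D_B(\xi)\le\lambda^2t_j$ one at a time, for as long as possible. Call the final set $B_j$. Deleting $\xi$ destroys quadruples of total weight at most $4a(\xi)D_B(\xi)$. So the quadruples in $\Delta_j$ that are not in $B_j$ have total weight at most $4\lambda^2t_jA_j$.

Let $G_1$ consist of the frequencies that have some level $j\le j_1$ and lie outside the corresponding $B_j$. Thus $R_j\subset B_j$. A quadruple in $G_1$ whose largest level is $j$ lies in $\Delta_j$ but not in $B_j$. By \eqref{Aj}, we get $\|P_{G_1}f\|_4^4\le8\lambda^2$, and therefore
\[
\|P_{G_1}f\|_2^2\le\|f\|_{4/3}\|P_{G_1}f\|_4\le\|f\|_1^{1/2}(8\lambda^2)^{1/4}\le2\sqrt\eps<\tfrac14 .
\]

\medskip\noindent\emph{Step 2: the sets $B_j$ have small Freiman dimension.}
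Fix $j\le j_1$ and write $B=B_j$. Let $\mathcal H_j$ be the space of functions $\psi:B\to\R$ with $\psi(\xi_1)+\psi(\xi_2)=\psi(\xi_3)+\psi(\xi_4)$ for every quadruple in $B$. We claim that
\begin{equation}\label{dim}
\dim\mathcal H_j\le\frac{3A_j}{\lambda^2t_j}.
\end{equation}
Put $F=\sum_{\xi\in B}a(\xi)e^{i\xi\cdot x}$ and $F_\psi=\sum_{\xi\in B}\psi(\xi)a(\xi)e^{i\xi\cdot x}$, and use the Hilbert norm $\|\psi\|_*^2=\sum_B|\psi|^2aD_B$. For $\psi\in\mathcal H_j$, summing over the quadruples in $B$ gives
\begin{align*}
\|\psi\|_*^2&=\sum\psi(\xi_4)\big(\psi(\xi_1)+\psi(\xi_2)-\psi(\xi_3)\big)\prod_ia(\xi_i)\\
&=2\int|F|^2|F_\psi|^2-\int F^2\,\overline{F_\psi}^{\,2}\le3\int|F|^2|F_\psi|^2 .
\end{align*}
Let $(\psi_i)$ be an orthonormal basis of $\mathcal H_j$. For fixed $x$, the number $F_\psi(x)$ is the inner product of $\psi$ with $\xi\mapsto e^{-i\xi\cdot x}/D_B(\xi)$. Bessel's inequality gives
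\[
\sum_i|F_{\psi_i}(x)|^2\le\sum_{\xi\in B}\frac{a(\xi)}{D_B(\xi)}\le\frac{A_j}{\lambda^2t_j}.
\]
Summing the preceding estimate over the basis and using $\|F\|_2\le1$ proves \eqref{dim}.

\medskip\noindent\emph{Step 3: the sets $\Omega_j$ for $j\le j_1$.}
Apply Lemma \ref{greedy} with all sets equal to $Q$. By \eqref{holder} we have $\sum t_j^2m_j\lesssim r/\lambda^2$. In particular $\log(2m_j+1)\lesssim\log\lambda$ for $j\le j_1$.

Fix such a $j$ and write $m=m_j\ge1$. Let $\eta_1,\dots,\eta_m$ be the frequencies of the atoms of $H_j$, and define the linear map $\pi:\R^m\to\R^d$ by $\pi(v)=\sum v_i\eta_i$. As $r$ is even, $J(H_j)$ is a scalar multiple of $H_j^{r-1}$. Hence every $\xi\in\Delta_j\subset W(H_j)$ equals $\pi(v_\xi)$ for some $v_\xi\in\Z^m$ with $|v_\xi|_1\le r$.

Let $V$ be the real span of the $v_\xi$ with $\xi\in B_j$. Let $U\subset V$ be the span of the vectors $v_{\xi_1}+v_{\xi_2}-v_{\xi_3}-v_{\xi_4}$ given by the quadruples in $B_j$. Then $\pi$ vanishes on $U$. A linear functional $\varphi$ on $V$ that vanishes on $U$ is determined by the function $\xi\mapsto\varphi(v_\xi)$, which lies in $\mathcal H_j$. So $k:=\dim(V/U)\le\dim\mathcal H_j$. Define
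\[
\Omega_j=Q\cap\{\pi(v):\ v\in V\cap\Z^m,\ |v|_1\le r\}.
\]
Then $R_j\subset B_j\subset\Omega_j$ and $|\Omega_j|\le(2m+1)^r\le e^{C\log^2\lambda}$.

The set $\Omega_j$ is determined by $m$, $V$ and $\pi|_V$. Choose a basis of $U$ among its generators, and extend it to a basis of $V$ by $k$ of the vectors $v_\xi$. We describe $\Omega_j$ by the integers $m$, $\dim U$ and $k$, by this basis, and by the $k$ images $\pi(v_\xi)\in Q$. The basis has at most $m$ vectors. Each is an integer vector with $\ell_1$-norm at most $4r$, so it has at most $(2m+1)^{4r}$ possible values. Thus
\[
\ell(\Omega_j)\lesssim rm_j\log(2m_j+1)+\dim\mathcal H_j\cdot\log N .
\]
By \eqref{Aj} and \eqref{dim}, $\sum_{j\le j_1}t_j^2\ell(\Omega_j)\lesssim(\log^3\lambda+\log N)/\lambda^2$.

\medskip\noindent\emph{Step 4: pruning the levels $j>j_1$.}
Let
\[
\Phi(y)=y^2/2-\lambda^2\big(1-\cos(y/\lambda)\big).
\]
Then $\Phi\ge0$, $\Phi'(y)=y-\lambda\sin(y/\lambda)$ and $0\le\Phi''(y)\le y^2/(2\lambda^2)$. Also $\Phi(y)\ge y^2/4$ for $|y|\ge4\lambda$.

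We build a symmetric set $G_2$, starting from $\emptyset$, and write $g=P_{G_2}f$ for the current projection, which is real. Treat the levels $j>j_1$ in increasing order. At stage $j$, as long as some $\xi\notin G_2$ of level $j$ has $|\widehat{\Phi'(g)}(\xi)|\le\eps t_j$, add $\pm\xi$ to $G_2$. Let $g_j$ be the function $g$ at the end of stage $j$. Then
\begin{equation}\label{rejected}
|\widehat{\Phi'(g_j)}(\xi)|>\eps t_j\qquad\text{for all }\xi\in R_j .
\end{equation}

One step adds to $g$ the function $u=P_{\{\pm\xi\}}f$, which satisfies $\|u\|_\infty^2\le2\|u\|_2^2$. We have $t_j<a(\xi)$, and $\|g+yu\|_2\le1$ for $0\le y\le1$. By Taylor's formula,
\[
\int\Phi(g+u)-\int\Phi(g)\le\eps\|u\|_2^2+\frac{\|u\|_\infty^2}{4\lambda^2}\le2\eps\|u\|_2^2 .
\]
So the final $g$ has $\int\Phi(g)\le2\eps$, and
\[
\|P_{G_2}f\|_2^2=\langle f,g\rangle\le4\lambda\|f\|_1+\|g1_{\{|g|>4\lambda\}}\|_2\le4\eps+\sqrt{8\eps}<\tfrac14 .
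\]

\medskip\noindent\emph{Step 5: the sets $\Omega_j$ for $j>j_1$.}
Fix $j>j_1$ and write $t=t_j$, $g=g_j$ and $w=|\hat g|$. The function $w$ is even, $w\le1$ and $\sum w\le A_j$. Put
\[
b=\eps^2\lambda^2t\le1,\qquad\tau=\frac{\eps^2t^2}{128\,b}.
\]
We construct $\Omega_j$ as the union of two auxiliary random sets, which have nothing to do with $S$.

Write $g=\sum_\phi c_\phi\phi$ as a combination of atoms with $c_\phi\ge0$, in such a way that the coefficients of the four atoms with frequency $\eta$ sum to at most $2w(\eta)$. Let $n_\phi$ be independent Poisson variables with means $c_\phi/b$, and put
\[
\Pi=\prod_\phi\Big(1+\frac{ib\phi}\lambda\Big)^{n_\phi},\qquad Z=b\sum_\phi n_\phi\phi-\lambda\Im\Pi,\qquad\omega=1-\Re\Pi .
\]
Pointwise, $\E\Pi=e^{ig/\lambda}$ and $\E|\Pi|^2\le e^{2bA_j/\lambda^2}\le2$. Hence $\E Z=\Phi'(g)$ and $\E\omega=\Phi''(g)$. Let $\partial_\phi$ denote the increment caused by raising $n_\phi$ by one. Then
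\[
\partial_\phi Z=b\,\phi\,\omega,\qquad\partial_\phi\omega=(b/\lambda)\,\phi\,\Im\Pi .
\]
The Poincar\'e inequality for Poisson variables \cite[Theorem 18.7]{LP} states that $\Var\Xi\le\sum_\phi(c_\phi/b)\E|\partial_\phi\Xi|^2$ for any square integrable function $\Xi$ of the $n_\phi$. We combine it with the elementary bound
\[
\sum_\phi c_\phi|\widehat{\phi h}(\xi)|^2\le2(w*|\hat h|^2)(\xi).
\]
With $\kappa(\xi)=\E|\hat\omega(\xi)|^2$, this gives
\begin{equation}\label{variance}
\Var\hat Z(\xi)\le2b\,(w*\kappa)(\xi),\qquad\Var\hat\omega(\xi)\le\frac{2b}{\lambda^2}\E\|\Pi\|_2^2\le\frac{4b}{\lambda^2}.
\end{equation}
Moreover $|\E\hat\omega(\xi)|\le\|\Phi''(g)\|_1\le1/(2\lambda^2)$ and $t\le\lambda^{-4}$. Therefore
\begin{equation}\label{kappa}
\kappa(\xi)\le\frac1{4\lambda^4}+4\eps^2t\le\lambda^{-4},\qquad\sum_\xi\kappa(\xi)=\E\|\omega\|_2^2\le6 .
\end{equation}

The first random set is
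\[
\Omega'=\{\xi\in Q:|\hat Z(\xi)|>\eps t/2\}.
\]
If $\xi\in R_j$ and $(w*\kappa)(\xi)\le\tau$, then \eqref{rejected}, \eqref{variance} and Chebyshev's inequality give $\mathbb{P}(\xi\notin\Omega')\le8b\tau/(\eps t)^2=1/16$. Also $\E\|Z\|_2^2\le\|\Phi'(g)\|_2^2+12bA_j\lesssim\lambda^2$, so $\E|\Omega'|\lesssim\lambda^2/t^2$.

The second set catches the frequencies where $w*\kappa$ is large. Take independent Poisson variables $X(\eta)$, $\eta\in Q$, with means $w(\eta)/b$, and $Y(\eta)$, $\eta\in Q-Q$, with means $\lambda^4\kappa(\eta)/b$. For $\xi\in Q$, the convolution $(X*Y)(\xi)$ is a sum of independent products, and its mean is $\rho(\xi)=\lambda^4(w*\kappa)(\xi)/b^2$. A product of independent Poisson variables with means $x,y$ has variance $xy(1+x+y)$. All our means are at most $1/b$ by \eqref{kappa}, so $\Var(X*Y)(\xi)\le3\rho(\xi)/b$. Put
\[
\Omega''=\{\xi\in Q:(X*Y)(\xi)>\lambda^4\tau/(2b^2)\}.
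\]
If $\xi\in Q$ and $(w*\kappa)(\xi)>\tau$, Chebyshev's inequality gives
\[
\mathbb{P}(\xi\notin\Omega'')\le\frac{12}{b\rho(\xi)}\le\frac{12b}{\lambda^4\tau}=1536\,\eps^2<\frac1{16}.
\]
By Markov's inequality, $\E|\Omega''|\le12A_j/\tau\lesssim\lambda^2/t^2$.

Let $\Omega_j=\Omega'\cup\Omega''$, and let $\Sigma$ be the sum of all the variables $n_\phi$, $X(\eta)$ and $Y(\eta)$. Then $\E\Sigma\le(3A_j+6\lambda^4)/b$. The probability that $\Omega_j$ misses more than half of $R_j$ is at most $1/8$. Each of $|\Omega_j|$ and $\Sigma$ exceeds four times its mean with probability at most $1/4$. We fix an outcome in which none of these three events occurs.

Given $Q$ and $\lambda$, the set $\Omega_j$ is determined by $j$ and the values of the Poisson variables. These values amount to three lists with $\Sigma$ entries in total, each entry being an atom or a point of $Q-Q$. Hence $\ell(\Omega_j)\lesssim j+\Sigma\log N$. By \eqref{Aj} and the choice of $j_1$,
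\[
\sum_{j>j_1}t_j^2\ell(\Omega_j)\lesssim\sum_{j>j_1}\Big(jt_j^2+\Big(\frac{t_jA_j}{\lambda^2}+\lambda^2t_j\Big)\log N\Big)\lesssim\frac{\log N}{\lambda^2}.
\]
Finally, $\sum_{j>j_1}t_j^2|\Omega_j|\lesssim\sum_{j\ge1}\min\{\lambda^2,4^{-j}N\}\lesssim\lambda^2\log N$. Together with Step 3, this proves the second and third assertions.
\end{proof}

\subsection{Proof of Proposition \ref{block}}
Each case uses an event of probability at least $0.9$. By Markov's inequality we may assume in addition that the random set has at most twice its expected size. In (a) and (c) it is enough to treat $p=2$. Indeed, for $p<2$ we have $\|f\|_p\le\|f\|_q^{1-\theta}\|f\|_2^\theta$, and for $p>2$ we can use Nikolskii's inequality.

\medskip\noindent\emph{Case (a).}
Let $Q'$ be the cube with $2\nu$ in place of $\nu$. Let $V$ be a de la Vall\'ee Poussin operator that fixes $\TT(Q)$ and maps into $\TT(Q')$. It is uniformly bounded on $L_1$ and $L_2$. Take $S\subset Q'$ from Theorem \ref{selection}.

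Let $f\in\TT(Q\setminus S)$ with $\|f\|_q=1$. Split $f=g+h$ with $g=f1_{\{|f|>L^{1/q}\}}$. Then $\|g\|_1\le L^{1/q-1}$ and $\|h\|_2\le L^{1/q-1/2}$. Since $f=Vg+Vh$ and $P_SVg=-P_SVh$, Theorem \ref{selection} applied to $Vg$ gives
\[
\|f\|_2\le\|Vg\|_2+\|Vh\|_2\lesssim\delta^{-1/2}\big(\|h\|_2+L^{1/2}\|g\|_1\big)\lesssim\delta^{-1/2}L^{1/q-1/2}.
\]

\medskip\noindent\emph{Case (b).}
We use the approximate Carath\'eodory theorem of Reis and Rothvoss \cite[Corollary 5]{RR}. It states that if $X\subset[-1,1]^D$ and $1\le k\le D$, then every point of $\operatorname{conv}X$ is within $C\sqrt{\log(2D/k)/k}$, in the maximum norm, of an average of $k$ points of $X$ (repetitions allowed). A closely related estimate was used for trigonometric approximation in \cite{DT}.

Let $u=p'\in[1,2)$ and $f\in\TT(Q\setminus S)$ with $\|f\|_1\le1$. By the Hausdorff--Young inequality it suffices to show that
\begin{equation}\label{lu}
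\sum_\xi|\hat f(\xi)|^u\lesssim N(\delta N)^{-u/2}\log^2(e/\delta).
\end{equation}
This is trivial if $\delta N<1$, so let $\delta N\ge1$.

Let $x$ run over the uniform grid with $N$ points. Then $\hat f(\xi)=N^{-1}\sum_xf(x)e^{-i\xi\cdot x}$ for $\xi\in Q$. Also $N^{-1}\sum_x|f(x)|\lesssim1$, by Marcinkiewicz's inequality \cite[Chapter X]{Zygmund}. So $\hat f|_Q$ lies in a fixed multiple of the convex hull of the $4N$ vectors $(\zeta e^{-i\xi\cdot x})_{\xi\in Q}$, $\zeta\in\{\pm1,\pm i\}$, viewed as points of $[-1,1]^{2N}$. Hence for $1\le k\le N$ there is a family $\mathcal N_k$ of at most $\binom{4N+k}k$ vectors, independent of $f$, such that some $v\in\mathcal N_k$ satisfies
\[
\max_Q|\hat f-v|\le e_k:=C\sqrt{\log(eN/k)/k}.
\]

The sets $W_{k,v}=\{\xi\in Q:|v(\xi)|>e_k\}$ have descriptions of length $O(k\log(eN/k))$. Assume \eqref{hit} for the resulting code. For the vector $v$ that approximates $\hat f$, the set $W_{k,v}$ misses $S$ and contains $\{|\hat f|>2e_k\}$. Thus
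\[
|\{|\hat f|>2e_k\}|\lesssim\delta^{-1}k\log(eN/k).
\]
Let $k$ run over the powers of two up to the largest one $k_1\le\delta N$. Group the frequencies by the first $k$ for which $|\hat f(\xi)|>2e_k$, if there is one. In that group $|\hat f(\xi)|\lesssim e_k$, where for $k=1$ we use $|\hat f|\le1$. So
\[
\sum_\xi|\hat f(\xi)|^u\lesssim Ne_{k_1}^u+\delta^{-1}\sum_kk^{1-u/2}\log^2(eN/k).
\]
As $u<2$, the sum is comparable to its last term, and \eqref{lu} follows.

\medskip\noindent\emph{Case (c).}
Put $q_0=(1+q)/2$. Apply Lemma \ref{transfer} with $r=q_0'$, $T=N$, $\Omega_j=Q$ and $\ell(Q)=0$. For all real $g\in L_2$ we get
\begin{equation}\label{c1}
\delta\|P_Qg\|_2^2\lesssim\|P_Sg\|_2^2+\log N\,\|g\|_{q_0}^2 .
\end{equation}
Next take $r=q'$. If $H$ is a sum of $m$ atoms, then $W(H)$ has a description of length $O((m+1)\log N)$. Assume \eqref{miss} for this code, and recall that $\log(1/\delta)\ge c_0\log N$. Lemma \ref{greedy}, applied to a real $h\in L_2$ with $\Omega_j=Q$, then gives $|S\cap\Delta_j|\lesssim\sqrt\delta|\Delta_{j+1}|+m_j+1$. Summing with the weights $t_j^2$, we obtain
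\begin{equation}\label{c2}
\|P_Sh\|_2^2\lesssim\sqrt\delta\,\|h\|_2^2+\|h\|_q^2 .
\end{equation}
This is a form of the estimate behind Bourgain's $\Lambda(p)$ theorem; see \cite[Lemma 2.1]{BIK1}.

We sample $S\cup(-S)$, so that real and imaginary parts can be treated separately. Let $f\in\TT(Q\setminus S)$ be real with $\|f\|_q=1$. Split $f=g+h$ with $g=f1_{\{|f|>\delta^{-1/4}\}}$. Then $\|h\|_2\le\delta^{-1/4}$, so \eqref{c2} gives $\|P_Sg\|_2=\|P_Sh\|_2\lesssim1$. Also $\|g\|_{q_0}^{q_0}\le\delta^{(q-q_0)/4}$, which is at most a fixed negative power of $N$. By \eqref{c1},
\[
\|f\|_2\le\|P_Qg\|_2+\|h\|_2\lesssim\delta^{-1/2}.
\]
This completes the proof of Proposition \ref{block}. \qed

\section{Lower bounds}\label{sec-lower}
Let $S\subset\Z^d$ with $|S|\le n$. By Bernstein's inequality, any nonzero $f\in\TT(Q\setminus S)$ shows that the worst-case error for $S$ is at least
\begin{equation}\label{test}
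cN^{-s/d}\,\|f\|_p/\|f\|_q .
\end{equation}

We begin with the lower bounds in Theorem \ref{main}. They follow from the known Gelfand widths, but there is a short direct proof. Let $F\in\TT(Q)$ be the tensor product Fej\'er kernel, so that $0\le\hat F\le1$, $F(0)\asymp N$ and $\|F\|_q\lesssim N^{1-1/q}$. Put $f=F-P_SF$. As $q<2$, we have $\|f\|_q\lesssim N^{1-1/q}+\sqrt n$. If $N\ge Cn$, then $f(0)\ge F(0)-n\gtrsim N$, and Nikolskii's inequality gives $\|f\|_p\gtrsim N^{1-1/p}$. Hence
\[
s_n^F(K^s_q)_{L_p}\gtrsim\frac{N^{-s/d+1-1/p}}{N^{1-1/q}+\sqrt n}.
\]
Taking $N\asymp n$ in case (i) and $N\asymp n^{q'/2}$ in case (iii) completes the proof of Theorem \ref{main}.

For Theorem \ref{lower} we follow Siegel's adaptation \cite{Siegel} of an argument of Bourgain (see \cite{GMPT}), and place a Riesz-type product on the unsampled frequencies. The new point is to make its factors almost independent, so that its $L_p$ norms can be computed. For this we need a variant of Szemer\'edi's cube lemma. For a large integer $M$, put $k=\lfloor\log_2\log_{64}M\rfloor$ and $R=25^k$. Then $2^k\asymp\log M$ and $8^{2^k}\le\sqrt M$.

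\begin{lemma}\label{cube}
Let $M$ be sufficiently large, and let $A\subset\{1,\dots,M\}$ with $|A|\ge M/2$. Then $A$ contains a set $h_0+\{0,h_1\}+\dots+\{0,h_k\}$ such that $\sum_{i=1}^kc_ih_i\ne0$ for all integers $|c_i|\le R$ that are not all zero.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{lower}]
By monotonicity we may assume that $n$ is large. Let $M=\lceil(2n)^{1/d}\rceil$. At least half of $\{1,\dots,M\}^d$ is unsampled. So the same is true of some line $\{1,\dots,M\}\times\{\xi'\}$. Apply Lemma \ref{cube} to the unsampled points of this line and put
\[
f(x)=e^{i(h_0,\xi')\cdot x}\prod_{l=1}^k(1+e^{ih_lx_1}).
\]
Then $f\in\TT(Q\setminus S)$ for a cube with $N\asymp n$.

For $u\in\{q,p\}$, the function $w(y)=|1+e^{iy}|^u$ is Lipschitz with values in $[0,4]$. Its Fej\'er mean $w_R$ of degree $R$ also has values in $[0,4]$, has the same integral $\mu_u^u$, and satisfies $\|w-w_R\|_\infty\lesssim R^{-1/2}=5^{-k}$. Since the $h_l$ satisfy no relation with coefficients bounded by $R$, we have $\int\prod_lw_R(h_lx_1)=\mu_u^{uk}$. Therefore
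\[
\|f\|_u^u=\mu_u^{uk}+O(k4^k5^{-k}).
\]
As $\mu_u\ge1$, it follows that $\|f\|_p/\|f\|_q\asymp(\mu_p/\mu_q)^k=2^{k\gamma}\asymp(\log n)^\gamma$. Now apply \eqref{test}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cube}]
We construct $A_0=A$ and $A_{i+1}=A_i\cap(A_i-h_{i+1})$ with $|A_i|\ge4\cdot8^{-2^i}M$. Suppose that $A_i$ is given and $i<k$, so that $|A_i|\ge\sqrt M$. Call $h$ forbidden if $ch=\sum_{l=1}^ic_lh_l$ for some integers $1\le c\le R$ and $|c_l|\le R$. There are at most $(2R+1)^k=M^{o(1)}$ forbidden values. Each contributes at most $|A_i|$ to the sum
\[
\sum_{h=1}^{M-1}|A_i\cap(A_i-h)|=\binom{|A_i|}2 .
\]
For large $M$, the other values therefore contribute at least $|A_i|^2/4$. One of them, which we call $h_{i+1}$, gives $|A_{i+1}|\ge|A_i|^2/(4M)\ge4\cdot8^{-2^{i+1}}M$. Any $h_0\in A_k$ completes the construction.
\end{proof}

\section{Conclusion}\label{sec-end}
Away from the critical smoothness $s/d=\sigma$, Fourier coefficients achieve the rate of the Gelfand widths except when $q<p\le2$ and $s/d>\sigma$. In that range the loss lies between $(\log n)^{\gamma}$ and $(\log n)^{1/q-1/p}$, and its exact order remains open.

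Lowering the upper exponent would require a new combinatorial construction. An unsampled arithmetic progression of length $k$ among the first $O(n)$ frequencies supports a Fej\'er kernel, and by \eqref{test} it forces a loss of order $k^{1/q-1/p}$. A smaller exponent in Theorem \ref{main}(ii) would thus produce subsets of $\{1,\dots,M\}$ of density $1/2$ with no progression of length $(\log M)^{1-c}$, and we know of no such sets.

\begin{thebibliography}{99}
\bibitem{BIK1} W. Burstein, A. Iosevich and B. Krause, \emph{Bourgain's $\Lambda(p)$ selection theorem: a greedy proof with polynomial failure bounds}, arXiv:2609.12566 (2026).
\bibitem{BIK2} W. Burstein, A. Iosevich and B. Krause, \emph{A hierarchical online-compression approach to proportional subsets of bounded orthonormal systems}, arXiv:2610.39025 (2026).
\bibitem{CDM} M. Campos, G. Dahia and J. P. Marciano, \emph{On the independence number of sparser random Cayley graphs}, arXiv:2406.09361 (2024).
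\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.
\bibitem{DT} R. A. DeVore and V. N. Temlyakov, \emph{Nonlinear approximation by trigonometric sums}, J. Fourier Anal. Appl. 2 (1995), 29--48.
\bibitem{DSW} Z. Dvir, S. Saraf and A. Wigderson, \emph{Improved rank bounds for design matrices and a new proof of Kelly's theorem}, Forum Math. Sigma 2 (2014), e4.
\bibitem{Green} B. Green, \emph{Counting sets with small sumset, and the clique number of random Cayley graphs}, Combinatorica 25 (2005), 307--326.
\bibitem{GMPT} O. Gu\'edon, S. Mendelson, A. Pajor and N. Tomczak-Jaegermann, \emph{Majorizing measures and proportional subsets of bounded orthonormal systems}, Rev. Mat. Iberoam. 24 (2008), 1075--1095.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{LGM} G. G. Lorentz, M. v. Golitschek and Y. Makovoz, \emph{Constructive Approximation: Advanced Problems}, Springer, 1996.
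\bibitem{MSZ} A. Mudgal, C. Schildkraut and D. Zakharov, \emph{Additive energy, Freiman's lemma, and an edge-isoperimetric problem on the boolean cube}, arXiv:2611.04644 (2026).
\bibitem{RR} V. Reis and T. Rothvoss, \emph{Approximate Carath\'eodory bounds via discrepancy theory}, arXiv:2207.03614 (2022).
\bibitem{Siegel} J. W. Siegel, \emph{Nearly optimal bounds on the Fourier sampling numbers of Besov spaces}, arXiv:2508.13991 (2025).
\bibitem{Talagrand} M. Talagrand, \emph{Selecting a proportion of characters}, Israel J. Math. 108 (1998), 173--191.
\bibitem{Vybiral} J. Vyb\'iral, \emph{Widths of embeddings in function spaces}, J. Complexity 24 (2008), 545--570.
\bibitem{Zygmund} A. Zygmund, \emph{Trigonometric Series}, third edition, Cambridge University Press, 2002.
\end{thebibliography}
\end{document}
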